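\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,booktabs}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\XX}[2]{X_{{#1}\text{--}{#2}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Projecting Fanos from seven roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasprzyk, Katzarkov, Przyjalkowski, and Sakovics showed that every smooth Fano threefold with very ample anticanonical class has a Gorenstein toric degeneration that can be reached from one of fifteen roots by mutations and projections from points and lines. We show that seven roots are enough and that none of the seven can be dropped. If projections from conics are admitted, the exact number of roots is four.
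\end{abstract}
\maketitle

\section{Introduction}

Every anticanonically embedded del Pezzo surface is an iterated projection of the plane or of the quadric. Cheltsov, Katzarkov, and Przyjalkowski~\cite{CKP} proposed to organize Fano threefolds in the same way, by projecting their toric degenerations. The centres they use include the tangent space at a smooth fixed point, a fixed cDV point, and an invariant line; these three kinds give the \emph{F-projections}. Different degenerations of one threefold are related by mutations of its toric Landau--Ginzburg models~\cite{ACGK,Ilt}. The anticanonical class of a Gorenstein toric Fano threefold is very ample, so the program concerns the $98$ families with this property.

Kasprzyk, Katzarkov, Przyjalkowski, and Sakovics~\cite{KKPS} treated all these families by a computer search. They found that fifteen starting families, called \emph{roots}, suffice, and that five suffice if one may also project from conics. Other work constructs smoothings of Gorenstein toric Fano threefolds~\cite{Pri,CHP} or obstructs them~\cite{Pet}, but we know of no improvement of these two numbers. We determine their optimal values. Put
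\[
\cR=\{\PP^3,\ Q,\ \XX{2}{33},\ \XX{2}{36},\ \XX{3}{28},\ \XX{3}{29},\ \XX{8}{1}\}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] Every smooth Fano threefold with very ample anticanonical class has a Gorenstein toric degeneration obtained by mutations and F-projections from a toric degeneration of a member of $\cR$. Both ends of each projection used are Gorenstein toric degenerations of smooth Fano threefolds, and carry toric Landau--Ginzburg models.
\item[(ii)] Let $T'$ be any Gorenstein toric degeneration of a member of $\cR$. Then $T'$ is not an F-projection of a Gorenstein toric degeneration of a smooth Fano threefold, and $T'$ is not a degeneration of any other family.
\end{enumerate}
Thus $\cR$ is the unique minimal set of roots.
\end{theorem}

\begin{theorem}\label{thm:conics}
If projections from invariant conics are admitted too, then the same statements hold with $\cR$ replaced by $\{\PP^3,Q,\XX{2}{33},\XX{2}{36}\}$.
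\end{theorem}

For part (i) we construct eight projections that are absent from the graph of~\cite{KKPS}. For part (ii) we must control all Gorenstein toric degenerations of the roots, including those not known to come from mutations. We do this by following linear systems of small degree into the moment polytope.

The paper~\cite{KKPS} also obtains fifteen and five roots when a single degeneration is fixed for each family and mutations are not used. Our lower bounds apply to that variant as well. Our upper bounds use mutations.

\medskip
The plan is as follows. Section~\ref{sec:links} describes projections in terms of polytopes, and Section~\ref{sec:models} contains what we need on mutations. In Section~\ref{sec:new} we construct the eight projections. In Section~\ref{sec:degen} we study the degenerations of the roots. The theorems are proved in Section~\ref{sec:graph}.

\subsection{Notation}
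We work over $\CC$ and number the families~\cite{IP,MM} as in~\cite{KKPS,CCGK}. We write $S_d$ for a del Pezzo surface of degree $d$. Thus $Q$ is the quadric, $\XX{2}{33}$ and $\XX{2}{35}$ are the blow-ups of $\PP^3$ in a line and in a point, and $\XX{2}{36}=\PP_{\PP^2}(\cO\oplus\cO(2))$. The threefold $\XX{3}{29}$ is the blow-up of $\XX{2}{35}$ in a line of the exceptional plane, $\XX{3}{28}=\PP^1\times\FF_1$, and $\XX{8}{1}=\PP^1\times S_3$. The families of degree at least $48$ are
\begin{equation}\label{eq:degrees}
\begin{gathered}
64:\ \PP^3;\qquad 62:\ \XX{2}{36};\qquad 56:\ \XX{2}{35};\qquad 54:\ Q,\XX{2}{33},\XX{2}{34};\\
52:\ \XX{3}{31};\qquad 50:\ \XX{3}{29},\XX{3}{30};\qquad 48:\ \XX{2}{32},\XX{3}{27},\XX{3}{28}.
\end{gathered}
\end{equation}

A Gorenstein toric Fano threefold $T$ has a reflexive fan polytope $P\subset N_{\mathbb R}$ and a moment polytope $\Delta=\{m\in M_{\mathbb R}:\langle m,P\rangle\ge-1\}$. It is a \emph{degeneration} of the family $X$ if it is the special fibre of a flat projective family over a smooth curve whose general fibre belongs to $X$. Lengths, areas, and volumes are lattice-normalized, so that
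\begin{equation}\label{eq:RR}
(-K_T)^3=\vol\Delta=2|\Delta\cap M|-6.
\end{equation}
For a divisor $D$ put $\deg D=(-K)^2\cdot D$. The degree of an invariant prime divisor is the area of its facet.

\subsection{The use of earlier computations}
For the $83$ families that are not roots in~\cite{KKPS} we quote the projections found there. We also quote the results of~\cite{ACGK,CCGK,Gal} on Minkowski polynomials, periods, and nodal degenerations. All new calculations are done by hand, and the lower bounds do not use the list of reflexive $3$-polytopes.

\section{Basic links}\label{sec:links}

A projection from an invariant linear subspace deletes lattice points of $\Delta$.

\begin{definition}
Delete from $\Delta\cap M$ one of the following sets:
\begin{enumerate}
\item[(p)] the vertex of a smooth point lying on no invariant line, together with the nearest lattice points on its three edges;
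\item[(dp)] the vertex of a singular cDV point;
\item[(l)] the two points of an edge of length one;
\item[(c)] the three points of an edge of length two.
\end{enumerate}
Suppose that the convex hull $\Delta'$ of the remaining points is reflexive, with toric variety $T'$. Then $T\dashrightarrow T'$ is a \emph{projection}. It is an \emph{F-projection} in the first three cases.
\end{definition}

The condition on lines in (p) says that the anticanonical system of the blow-up is free, as required of basic links in~\cite[\S2.2]{KKPS}. By~\eqref{eq:RR} the degree drops by $8$, $2$, $4$, and $6$ in the four cases. Our constructions use only three entries of~\cite[Table~1]{KKPS}.

\begin{lemma}\label{lem:add}
In each of the following cases $\conv(P,v)$ is the fan polytope of an F-projection of $T$.
\begin{enumerate}
\item[(p)] $v=v_1+v_2+v_3$, where the $v_i$ span a unimodular facet, and the three edges of $\Delta$ at the dual vertex have length at least two.
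\item[(dp)] $v=v_1+\frac12(v_2+v_3)$, where the $v_i$ span a facet of area two and $[v_2,v_3]$ has length two.
\item[(l)] $v=v_1+v_2$, where $[v_1,v_2]$ is the common edge of two unimodular facets and its dual edge has length one.
\end{enumerate}
\end{lemma}
\begin{proof}
The lattice points of $\Delta$ with $\langle m,v\rangle<-1$ are exactly those to be deleted. The plane $\langle m,v\rangle=-1$ meets every edge that leaves the deleted face in a lattice point: the second one in case (p), and the first one otherwise. So cutting $\Delta$ by this plane gives a reflexive polytope, which is $\Delta'$.
\end{proof}

To go backwards, define the \emph{cost} of a lattice point $m\notin\Delta'$ as $\vol\conv(\Delta',m)-\vol\Delta'$. It is the sum, over the facets of $\Delta'$ whose inequalities $m$ violates, of the area of the facet times the amount of the violation.

\begin{lemma}\label{lem:back}
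After a projection of type \textup{(p)}, some facet of $\Delta'$ is twice a unimodular triangle. In type \textup{(dp)} the deleted point has cost $2$. In type \textup{(l)} each deleted point has cost at most $3$. In the last two cases $\Delta$ satisfies the inequality of every facet of $\Delta'$ of area at least $4$.
\end{lemma}
\begin{proof}
The first two claims are immediate. In type (l) the volume drops by $4$, and both deleted points are vertices of $\Delta$, so neither restores the whole volume. The last claim follows from the formula for the cost.
\end{proof}

\section{Toric Landau--Ginzburg models and mutations}\label{sec:models}

For a Laurent polynomial $f$, let $T_f$ be the toric variety of the spanning fan of its Newton polytope. Given Laurent polynomials $A,b,B$ in $x,y$, write
\[
[A,b,B]=At+b+B/t.
\]
The substitution $t\mapsto t/A$ is a mutation taking $[A,b,B]$ to $[1,b,AB]$. We refer to~\cite{ACGK} for general mutations and for Minkowski polynomials.

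\begin{definition}
A \emph{model} of $X$ is a Laurent polynomial $f$ such that $T_f$ is a Gorenstein toric degeneration of $X$, and $f$ is mutation equivalent to a Minkowski polynomial whose period is the regularized quantum period of $X$. The model is \emph{unobstructed} if the deformations of $T_f$ are unobstructed.
\end{definition}

Models are toric Landau--Ginzburg models: mutations preserve periods, and the Calabi--Yau condition holds by~\cite{Prz}. We use three known facts.
\begin{enumerate}
\item[(M1)] Minkowski polynomials with the same period are mutation equivalent~\cite{ACGK}. Hence so are any two models of $X$.
\item[(M2)] If $g$ is an unobstructed model of $X$ and $f$ is a mutation of $g$ with reflexive Newton polytope, then $f$ is a model of $X$. This is~\cite[Proposition~4.6]{KKPS}, a consequence of~\cite[Theorem~1.3]{Ilt}.
\item[(M3)] A toric Fano threefold with at most nodes is a degeneration of a unique family, determined in~\cite{Gal}. The sum of the vertex monomials of its fan polytope is a model of this family. For the equality of periods see~\cite{NNU,Ton}, or the tables of~\cite{ACGK,CCGK}.
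\end{enumerate}

The next lemma adapts a computation of Petracci~\cite{Pet}.

\begin{lemma}\label{lem:unob}
Suppose that every facet of $P$ is a trapezoid of height one whose parallel sides have lengths $n\ge p\ge0$ with $n\le2$. Suppose that no edge of length two lies in two triangular facets and has a dual edge of length one. Then the deformations of $T$ are unobstructed.
\end{lemma}
\begin{proof}
Locally $T$ is a hypersurface $xy=z^nw^p$. So it is enough to show that $H^2(\Theta_T)=0$ and $H^1(\mathcal T^1)=0$, where $\mathcal T^1=\mathcal Ext^1(\Omega_T,\cO_T)$. The first is Bott--Danilov vanishing, since $\Theta_T=\Omega_T^{[2]}(-K_T)$.

Let $\mathcal L$ be the quotient of $\mathcal T^1$ by its sections with finite support. Locally it is $0$ for $n=1$, it is $\CC[z,w]/(z)$ for $n=2>p$, and it is $\CC[z,w]/(zw)$ for $n=p=2$. Thus $\mathcal L$ is a line bundle on the nodal curve $C$ formed by the singular curves of $T$.

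Consider a component of $C$ of degree $k$, with exponents $p,p'$ at its two fixed points. Let $\rho$ and $\eta$ be the weights of $zw$ and $w$ at the first point. At the second point the corresponding weights are $\rho-k\eta$ and $-\eta$. The two equations therefore have weights $2\rho+(p-2)\eta$ and $2\rho-(2k+p'-2)\eta$. It follows that $\mathcal L$ has degree $p+p'+2k-4$ on this component. The degree of $\omega_C$ on it is $\nu-2$, where $\nu$ counts those of $p,p'$ that equal $2$. The first degree exceeds the second unless $k=1$ and $p=p'=0$. Hence $H^1(\mathcal L)=0$ by duality.
\end{proof}

\section{Computing projections}\label{sec:new}

We write points of $N$ as monomials in $x,y,t$. Put
\[
\sigma=1+x+y,\quad \tau=1+\tfrac1{xy},\quad \mu=1+x+xy,\quad \bar\mu=1+\tfrac1x+\tfrac1{xy},\quad a=\tfrac{(1+x)^2}{x}.
\]

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
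\begin{tabular}{cllll}
\toprule
&$X$&$[A,b,B]$&$X'$&$[A',b',B']$\\\midrule
1&$\XX{2}{35}$&$[\sigma,\,0,\,\tau]$&$\XX{3}{27}$&$[\mu,\,0,\,\bar\mu]$\\
2&$\XX{3}{30}$&$[\sigma,\,\frac1x,\,\tau]$&$\XX{4}{11}$&$[\mu,\,\frac1x,\,\bar\mu]$\\
3&$\XX{4}{10}$&$[\sigma,\,x+\frac1x,\,\tau]$&$\XX{5}{3}$&$[\mu,\,x+\frac1x,\,\bar\mu]$\\
4&$\XX{3}{25}$&$[\sigma,\,\frac1x+\frac1y,\,\tau]$&$\XX{2}{28}$&$[x+y,\,\frac1x+\frac2y,\,\tau+\frac1{xy^2}]$\\
5&$\XX{3}{13}$&$[\mu,\,x+y+\frac1{xy},\,\bar\mu]$&$\XX{3}{9}$&$[\sigma,\,2x+y+\frac1{xy},\,\tau+x]$\\
6&$\XX{3}{24}$&$[1+y,\,x+\frac1{xy},\,\tau+\frac1y]$&$\XX{3}{22}$&$[\sigma,\,x+\frac1{xy},\,\tau]$\\
7&$\XX{4}{6}$&$[(1+x)(1+y),\,x+\frac1x,\,1+\frac1x+\frac1y]$&$\XX{6}{1}$&$[\sigma,\,2x+\frac1x,\,a+\frac1y]$\\
8&$\XX{3}{10}$&$[(1+x)(1+xy),\,2x+\frac2x,\,\frac1y+\frac1{xy}+\frac1{x^2}]$&$\XX{7}{1}$&$[a+y,\,2x+\frac2x,\,a+\frac1y]$\\
\bottomrule
\end{tabular}
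\medskip
\caption{Eight new arrows $X\to X'$.}\label{tab:models}
\end{table}

\begin{lemma}\label{lem:models}
Each polynomial in Table~\ref{tab:models} is an unobstructed model of the family to its left.
\end{lemma}
\begin{proof}
\emph{Smooth and nodal cases.} In rows 1--3 the six polynomials are the vertex sums of the smooth toric threefolds named. The left polynomials in rows 4--7 are the vertex sums of the anticanonical models of the following blow-ups, in this order:
\begin{itemize}
\item $\XX{2}{35}$ in two fibres of the map to $\PP^2$, which gives one node;
\item $(\PP^1)^3$ in three disjoint invariant curves, one of each ruling, which gives three nodes;
\item $\PP^1\times\FF_1$ in a ruling of a fibre $\FF_1$, which gives one node;
\item $\PP^1\times S_6$ in a $(-1)$-curve of a fibre $S_6$, which gives two nodes.
\end{itemize}
The right polynomial in row 6 is the vertex sum of the nodal blow-up of $\PP^1\times\PP^2$ along a pair of lines in a fibre. Smoothing this conic gives $\XX{3}{22}$. In all these cases (M3) and Lemma~\ref{lem:unob} apply.

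\emph{Products.} With $s=ty$, the right polynomials in rows 7 and 8 are
\[
s+\tfrac1s+t(1+x)+2x+\tfrac1x+\tfrac at,\qquad s+\tfrac1s+a\bigl(t+\tfrac1t\bigr)+2x+\tfrac2x.
\]
Each is $s+1/s$ plus the standard mirror of $S_5$ or $S_4$, with binomial coefficients on the edges. The toric varieties are the products of $\PP^1$ with del Pezzo surfaces of degrees $5$ and $4$ having only $A_1$ points. They smooth to $\XX{6}{1}$ and $\XX{7}{1}$. Their singular curves have degree two, so Lemma~\ref{lem:unob} applies.

\emph{The families $\XX{2}{28}$ and $\XX{3}{9}$.} Put $u_0=tx$ and $u_1=ty$. Put $(u_2,z)=(1/t,txy)$ in row 4, and $(u_2,z)=(1/xy,t)$ in row 5. The right polynomials become
\begin{align*}
g&=z^{-1}+u_0(1+z^{-1})^2+u_1(1+z^{-1})+u_2,&u_0u_1u_2&=z,\\
h&=z+z^{-1}+u_0(1+z^{-1})^2+(u_1+u_2)(1+z^{-1}),&u_0u_1u_2&=z^2.
\end{align*}
So $T_g$ is the blow-up of $\PP^3$ along the plane cubic $x_0^2x_1=0$. Likewise $T_h$ is the blow-up of $\XX{2}{36}$ along the quartic $x_0^2x_1x_2=0$ in a section with normal bundle $\cO(2)$. Smoothing these complete intersection curves gives $\XX{2}{28}$ and $\XX{3}{9}$. Each toric variety has one singular curve, of degree three, and satisfies Lemma~\ref{lem:unob}. Both $g$ and $h$ are Minkowski polynomials. By the binomial theorem, the constant terms of $e^{sg}$ and $e^{sh}$ are
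\[
e^{-s}\sum_{m\ge2l\ge0}\frac{(l+m)!\,s^{l+m}}{l!^4\,m!\,(m-2l)!}\qquad\text{and}\qquad
e^{-2s}\sum_{m\ge2l\ge0}\frac{(2m)!\,s^{l+m}}{l!^3\,m!^2\,(m-2l)!}.
\]
These are the quantum periods of the two families~\cite{CCGK}.

\emph{The left polynomial in row 8.} Put $u=tx$, $v=txy$, and
\[
g_0=\frac{x(1+u)(1+v)}{v}+\frac{(1+u)(1+v)}{ux}+u+v+\frac1v.
\]
Its Newton polytope has five unit squares and eight unimodular triangles as facets. It is the nodal degeneration of $\XX{3}{10}$ from~\cite{Gal}, so $g_0$ is an unobstructed model. The mutation $x\mapsto x/(1+u)$ gives a polynomial $g_1$. The mutation $x\mapsto x(1+v)$ then gives the polynomial in the table,
\[
g_2=\frac{x(1+v)^2}{v}+\frac{(1+u)^2}{ux}+u+v+\frac1v.
\]
In the coordinates $(u,v,x)$, the facets of the two Newton polytopes have the following outer normals.
\begin{itemize}
\item For $g_1$: a $2\times1$ rectangle, $(0,0,-1)$; triangles of area two, $(0,1,0)$ and $(0,-1,-1)$; unit squares, $(-2,0,1)$, $(1,1,1)$, $(1,-1,0)$; unimodular triangles, $(1,0,0)$, $(1,0,1)$, $(-1,1,1)$, $(-1,-1,0)$. Both long edges lie on the rectangle.
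\item For $g_2$: triangles of area two, $(1,0,1)$, $(-2,0,1)$, $(0,\pm1,-1)$; unit squares, $(1,\pm1,0)$; unimodular triangles, $(-1,\pm1,0)$. The singular curves have degrees three and two.
\end{itemize}
Both polytopes are reflexive and satisfy Lemma~\ref{lem:unob}. Now apply (M2) twice.
\end{proof}

\begin{proposition}\label{prop:new}
In each row of Table~\ref{tab:models}, the polynomials $f=[1,b,AB]$ and $f'=[1,b',A'B']$ are models of $X$ and $X'$, and there is an F-projection $T_f\dashrightarrow T_{f'}$.
\end{proposition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cllcll}
\toprule
&Normals $(\alpha,\beta,1)$&Normals $(\alpha,\beta,0)$&Type&$v_1,v_2,\ldots$&$v$\\\midrule
1&$(\pm2,2),(-2,0),(0,-2),(2,-2)$&none&p&$t,\frac xt,\frac yt$&$\frac{xy}t$\\
2&$(2,\pm2),(-1,2),(-1,-1),(0,-2)$&$(-1,1),(-1,0)$&p&$t,\frac xt,\frac yt$&$\frac{xy}t$\\
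3&$(1,\pm2),(-1,2),(-1,-1),(0,-2)$&$(1,\pm1),(-1,1),(-1,0)$&l&$x,\frac yt$&$\frac{xy}t$\\
4&$(2,2),(-1,2),(-1,-1),(2,-1)$&$\pm(1,-1),(0,-1),(-1,0)$&l&$\frac1y,\frac1{yt}$&$\frac1{y^2t}$\\
5&$(1,1),(-2,1),(1,-2)$&$\pm(1,0),\pm(0,1),\pm(1,-1)$&l&$x,\frac xt$&$\frac{x^2}t$\\
6&$(1,\pm2),(-2,2),(-2,1)$&$(-1,0),(0,-1)$&dp&$x,\frac yt,\frac1{yt}$&$\frac xt$\\
7&$(0,\pm2),(1,\pm1),(-1,1),(-1,-2)$&$(\pm1,0),(-1,-1)$&dp&$x,\frac{xy}t,\frac x{yt}$&$\frac{x^2}t$\\
8&$(0,\pm2),(-1,\pm1),(1,2),(1,-1)$&none&dp&$\frac yt,t,\frac{x^2}t$&$\frac{xy}t$\\
\bottomrule
\end{tabular}
\medskip
\caption{Facets and centres, in the coordinates $(x,y,t)$.}\label{tab:centres}
\end{table}

\begin{proof}
The facets of the Newton polytope $P$ of $f$ are given by $\langle n,\cdot\rangle=1$, where $n$ runs through $(0,0,-1)$, the normals in Table~\ref{tab:centres}, and, in row 6 only, $(1,0,-1)$. So $P$ is reflexive.

The points $v_i$ in the table satisfy the hypotheses of Lemma~\ref{lem:add}. In rows 1 and 2 they span the facet with normal $(2,2,1)$. In rows 6, 7, and 8 they span the facets with normals $(1,0,-1)$, $(1,0,0)$, and $(1,2,1)$. In rows 3, 4, and 5 the edge lies in two unimodular facets, with normals
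\[
(1,2,1),\ (1,1,0);\qquad (1,-1,0),\ (0,-1,0);\qquad (1,0,0),\ (1,-1,0).
\]
In each pair the difference is primitive, so the centre is a line.

Expanding $A'B'$ shows that the Newton polytope of $f'$ is $\conv(P,v)$. By Lemma~\ref{lem:add} it is reflexive and defines an F-projection of $T_f$. Finally, $f$ and $f'$ are models by Lemma~\ref{lem:models} and (M2).
\end{proof}

In row 1 the projection takes the cone over $S_7$ to the cone over $S_6$. The latter is the classical common degeneration of $\XX{2}{32}$ and $\XX{3}{27}$; see~\cite{Alt,Pet2}.

\section{Toric degenerations}\label{sec:degen}

Throughout this section $T$ is an arbitrary Gorenstein toric degeneration of a smooth Fano threefold $X$, with moment polytope $\Delta$.

\subsection{Limits of linear systems}
For a polytope $K$, let $\delta(K)$ be the mixed volume $V(K,\Delta,\Delta)$, normalized by $\delta(\Delta)=\vol\Delta$. We use leading exponents as in the theory of Newton--Okounkov bodies~\cite{LM}.

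\begin{lemma}\label{lem:gamma}
There is a degree-preserving homomorphism $\Pic X\to\Cl T$ taking $K_X$ to $K_T$. There are also sets $\Gamma_D\subset M$ for $D\in\Pic X$, with convex hulls $\Pi_D$, such that
\[
|\Gamma_D|=h^0(X,D),\qquad \Gamma_D+\Gamma_{D'}\subset\Gamma_{D+D'},
\]
and $\delta(\Pi_D)\le\deg D$ for effective $D$. The set $\Gamma_{-K_X}$ is a translate of $\Delta\cap M$.
\end{lemma}
\begin{proof}
After a base change, the family is defined over a discrete valuation ring and all classes in $\Pic X$ are defined on the generic fibre. The total space is normal, and it is regular away from $\operatorname{Sing}T$. Extend a basis of $\Pic X$ to line bundles on the complement of $\operatorname{Sing}T$, and extend the other classes by tensor products. Restriction to the smooth locus of $T$ gives invariant Weil divisors $D_T$, which we choose additively in $D$. Specialization of cycles preserves degrees.

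The sections of the extension of $D$ form a free module of rank $h^0(X,D)$. Its reduction embeds in $H^0(T,D_T)$; call the image $W_D$. This is a space of Laurent polynomials supported on the polytope of $D_T$, and $W_DW_{D'}\subset W_{D+D'}$. Let $\Gamma_D$ be its set of lexicographically leading exponents. The first two properties follow. So does the last claim, since $h^0(-K_X)=h^0(-K_T)$. Finally, let $D_T=\sum c_vD_v$. Then
\[
\delta(\Pi_D)=\sum_v\bigl(-\min\langle\Pi_D,v\rangle\bigr)\deg D_v\le\sum_vc_v\deg D_v=\deg D.\qedhere
\]
\end{proof}

Thus, if $-K_X=\sum D_i$ with all $D_i$ effective, then $\Delta$ contains a translate of $\sum\Pi_{D_i}$. If $D-D'$ is effective, then $\Gamma_D$ contains a translate of $\Gamma_{D'}$. We usually suppress these translations.

\begin{lemma}\label{lem:K3}
Let $S$ be the minimal resolution of an anticanonical section of $T$ with du Val singularities, and let $H$ be the pull-back of $-K_T$ to $S$. There is a primitive embedding $\Pic X\subset\Pic S$ taking $-K_X$ to $H$ and the form $-K_X\cdot D\cdot D'$ to the intersection form. In particular, the divisibility of $H$ is the index of $X$.
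\end{lemma}
\begin{proof}
Since $H^1(T,-K_T)=0$, the section deforms to smooth anticanonical sections $S_t$ of the nearby fibres. Simultaneous resolution, after a base change, identifies $H^2(S,\mathbb Z)$ with $H^2(S_t,\mathbb Z)$. The group $\Pic X$ is primitive in the latter by the Lefschetz theorem, and its classes remain of type $(1,1)$ in the limit.
\end{proof}

\subsection{Projections and slices of the moment polytope}
For primitive $u\in M$, let $a(u)=\delta([0,u])$. This is the area of the projection of $\Delta$ along $u$, which is a lattice polygon with the origin in its interior. The lengths of the chords parallel to $u$ form a concave function $\lambda$ on this polygon. We have $\lambda(0)\le2$, because $\pm u$ are not interior to $\Delta$.

\begin{lemma}\label{lem:six}
If $\vol\Delta\ge48$, then $a(u)\ge6$ for all $u$. Hence $\deg D\ge6k$ whenever $\Gamma_D$ contains $k+1$ collinear points.
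\end{lemma}
\begin{proof}
Suppose that the projection $R$ has area at most $5$. Choose an affine function $\varphi\ge\lambda$ on $R$ with $\varphi(0)=2$. Pick's formula leaves two cases.

In the first case $R$ is one of the six reflexive polygons with at most five boundary points. By inspection, the sum $s$ of its boundary points satisfies $-s\in4R$. Since $\varphi(-s/4)\ge0$, we have $\varphi(s)-2\le8$. So the values of $\varphi$ at the boundary points sum to at most $10+8$, and $|\Delta\cap M|\le18+5+3=26$.

In the second case $R$ is a triangle of area $5$ with three boundary points and two interior points. The barycentric coordinates of the origin are at least $1/5$, so the values of $\varphi$ at the vertices sum to at most $10$. At most two lattice points lie over the second interior point. So $|\Delta\cap M|\le10+3+3+2=18$. Both cases contradict~\eqref{eq:RR}.
\end{proof}

For plane polytopes, write $K\cdot K'$ for the mixed area, so that $K^2$ is the area of $K$. We use the inequality $(K\cdot K')^2\ge K^2K'^2$. Also, $K\cdot K'$ is the sum of the support numbers of $K'$ in the directions normal to the sides of $K$, weighted by the lengths of these sides. So if $K'\subset K''$ and $K\cdot K'=K\cdot K''$, then these support numbers of $K'$ and $K''$ agree.

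A lattice polygon $Z\subset\Delta$ with two or more lattice points in its relative interior lies in a facet $G$, since $\Delta$ has only one interior lattice point. Let $d$ be the lattice distance from $G$, and let $\Delta_d$ be the slice at level $d$. Between consecutive integers the slices are Minkowski linear in $d$. For $K$ parallel to $G$ we have $\delta(K)=2\int K\cdot\Delta_d$.

If $3Z^2>\vol\Delta$, then the maximum of $d$ on $\Delta$ is $2$, as one sees from the volume of a pyramid over $Z$. Whenever this maximum is $2$, we put $\Sigma=\Delta_1$ and $G'=\Delta_2$. Then $2\Sigma\supset G+G'$, and
\begin{align}
\delta(K)&=K\cdot G+2K\cdot\Sigma+K\cdot G'\ \ge\ 2K\cdot G+2K\cdot G',\label{eq:delta}\\
\vol\Delta&=G^2+G\cdot\Sigma+2\Sigma^2+\Sigma\cdot G'+G'^2.\label{eq:vol}
\end{align}
Up to equivalence there are two lattice polygons of area two, namely
\[
U_0=[0,1]^2,\qquad U_1=\conv\{(0,0),(2,0),(0,1)\}.
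\]
Below, polytopes are given up to affine lattice equivalence. Areas of facets are listed in the order of the inequalities.

\subsection{Two obstructions to smoothing}
A Gorenstein toric Fano threefold is not smoothable in either of the following cases.
\begin{enumerate}
\item[(O1)] Two facets of $P$ are triangles of height one over a common edge of length at least two, and the dual edge has length one~\cite[Theorem~1.1]{Pet}.
\item[(O2)] Some facet of $P$ is a quadrilateral with primitive, pairwise non-parallel sides. Such a polygon has no nontrivial lattice Minkowski decomposition, so the reduced versal base of its isolated singularity is a point~\cite{Alt}. The anticanonical cone over $\FF_1$ is an example.
\end{enumerate}

\subsection{The family $\XX{2}{33}$}

\begin{proposition}\label{prop:233}
If $X=\XX{2}{33}$, then either $T=X$, with facets of areas $15,15,9,9,6$, or $\Delta$ is one of
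\begin{align*}
&\{x,y,d\ge0,\ y+d\le3,\ x+2d\le4,\ y+2d\le4\},&&\text{with areas }7,8,24,6,7,2;\\
&\{x,y,d\ge0,\ y+d\le3,\ x+2y+3d\le7,\ x+2y+4d\le8\},&&\text{with areas }7,15,24,1,5,2.
\end{align*}
\end{proposition}
\begin{proof}
Write $-K_X=3F+F'$, where $F$ is the pull-back of a plane and $F'$ is the pencil of planes through the line. Then $h^0(F)=4$, $\deg F=15$, and $F-F'$ is effective. Put $\Pi=\Pi_F$ and $I=\Pi_{F'}$, so that $Z=3\Pi+I\subset\Delta$. By Lemma~\ref{lem:six}, $\dim\Pi\ge2$.

If $\dim\Pi=3$, then $\vol Z=27\vol\Pi+27V(I,\Pi,\Pi)\ge54$. So $\Delta=Z$, and $\Pi$ is a unimodular simplex with edge $I$. This gives $T=X$.

If $\dim\Pi=2$, then $Z^2=9\Pi^2+6\Pi\cdot I\ge24$, so~\eqref{eq:delta} applies. We have $\Pi\cdot G\ge3\Pi^2+\Pi\cdot I\ge7$ and $\delta(\Pi)\le15$. Therefore $\Pi^2=2$, $\Pi\cdot I=1$, $\Pi\cdot G=7$, $\Pi\cdot\Sigma\le4$, and $G'$ is a point. We may assume that $\Pi=U_\kappa$ and that $I$ is the horizontal unit segment. The lattice polygon $G$ has the same support numbers as $Z$ on the normals of $\Pi$, and this forces $G=Z$.

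If $\kappa=0$, then $\Sigma$ has horizontal width at least $2$, and its two widths sum to $\Pi\cdot\Sigma\le4$. If $\kappa=1$, then $\Sigma$ lies in a translate of $2\Pi$. In both cases $I\cdot\Sigma\le2$ and $\Sigma^2\le8$, with $\Sigma^2=8$ only for a translate of $2\Pi$. Now~\eqref{eq:vol} gives $54\le24+14+16$. So equality holds, and $\Sigma$ is a translate of $2\Pi$.

Some vertex of $\Sigma$ lies outside $(G+G')/2$. It is a vertex of $\Delta$, so it is a lattice point. After a shear, $\Sigma=2\Pi$. The inclusion $Z+G'\subset4\Pi$ leaves two positions for $G'$, which are exchanged by a reflection. Taking $G'=0$ gives the two polytopes.
\end{proof}

\subsection{The family $\XX{3}{29}$}

\begin{proposition}\label{prop:329}
If $X=\XX{3}{29}$, then $\Delta$ is cut out of $\{x,y,d\ge0,\ x+y+2d\le5\}$ by one of the following systems:
\begin{enumerate}
\item[(a)] $x+y+d\le4$, $d\le2$, with areas $7,1$;
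\item[(b)] $x+y+3d\le6$, $x+2d\le4$, $y+2d\le4$, with areas $1,3,3$;
\item[(c)] $x+y+3d\le6$, $x+2y+4d\le8$, with areas $1,3$.
\end{enumerate}
The first four inequalities always define facets of area at least $4$. In case \textup{(a)}, $T=X$.
\end{proposition}
\begin{proof}
Write $-K_X=3L+F+E$. Here $F$ is the pull-back of a plane in $\PP^3$, the class $L$ is the pull-back of a line under $\XX{2}{35}\to\PP^2$, and $E$ is the strict transform of the exceptional plane. We have $h^0(L)=3$, $h^0(F)=4$, $\deg L=11$, $\deg F=16$, and $F-L$ is effective. Put $\Lambda=\Pi_L\subset\Pi=\Pi_F$ and $Z=3\Lambda+\Pi\subset\Delta$. By Lemma~\ref{lem:six}, $\Lambda$ is a triangle. Note that $|\Delta\cap M|=28$.

Suppose that $\dim\Pi=3$. Then $\vol Z=37\vol\Pi$, so $\Pi$ is unimodular. The face $4\Lambda$ of $Z$ lies in a facet $G$, and the opposite face $3\Lambda$ lies in $\Delta_1$. Any larger convex polygon has a second interior lattice point, so $\Delta_1=3\Lambda$. If $d$ reached $3$, concavity would give $\delta(\Lambda)\ge4+6+3>11$. Hence~\eqref{eq:delta} and~\eqref{eq:vol} apply. If $G\ne4\Lambda$, then $G^2\ge20$ and $\Lambda\cdot G\ge5$, so $\vol\Delta\ge20+15+18>50$. Thus $G=4\Lambda$ and $\Lambda\cdot G'\le1$. Since $G'$ has $28-15-10=3$ lattice points, it is a translate of $\Lambda$. The inclusion $G+G'\subset6\Lambda$ leaves three symmetric positions for it, and we get (a).

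Suppose that $\dim\Pi=2$. Then $\Pi^2\ge2$ and $\Lambda\cdot\Pi\ge2$, so $Z^2\ge23$ and~\eqref{eq:delta} applies. Also $\Pi\cdot Z\ge8$ and $\Lambda\cdot Z\ge5$. The bounds $\delta(\Pi)\le16$ and $\delta(\Lambda)\le11$ show that $G'$ is a point and that
\[
\Pi^2=2,\quad\Lambda^2=1,\quad\Pi\cdot G=8,\quad\Lambda\cdot G=5,\quad\Pi\cdot\Sigma=4,\quad\Lambda\cdot\Sigma\le3.
\]
We may take $\Pi=U_\kappa$ and $\Lambda=\conv\{(0,0),(1,0),(0,1)\}$. Comparing support numbers gives $G=Z=4\Pi\cap5\Lambda$ and $2\Sigma\subset4\Pi+G'$. The polygon $G$ has $19$ lattice points, so $\Sigma$ has $8$. A translate of $2\Pi$ by a half-integral, non-integral vector has at most $6$ lattice points. So after a shear $G'=0$, and then $\Sigma\subset2\Pi\cap3\Lambda$. The latter is a lattice polygon with $8$ lattice points, so it equals $\Sigma$. This gives (b) for $\kappa=0$ and (c) for $\kappa=1$.
\end{proof}

\subsection{The family $\XX{3}{28}$}

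\begin{proposition}\label{prop:328}
If $X=\XX{3}{28}$, then either all facets of $\Delta$ have area at least $4$, or $\Delta$ is cut out of $\{x,y,z\ge0,\ x+2y+z\le5\}$ by one of the following systems:
\begin{enumerate}
\item[(a)] $x\le2$, $y\le2$, $x+y\le3$, with areas $4,1,1$;
\item[(b)] $2x+3y+z\le7$, $x+y\le3$, $x+2y\le4$, with areas $3,1,1$.
\end{enumerate}
The first four facets have areas $12,16,7,7$ in \textup{(a)} and $12,20,7,4$ in \textup{(b)}.
\end{proposition}
\begin{proof}
Let $F$ be a fibre of $\PP^1\times\FF_1\to\PP^1$. Let $F'$ and $E$ be the pull-backs of a ruling and of the $(-1)$-curve of $\FF_1$. Put $L=F'+E$, $A=F+L$, and $B=F+F'$. Then
\[
\begin{array}{c|cccccc}
&F&F'&E&L&B&A\\\hline
h^0&2&2&1&3&4&6\\
\deg&8&8&4&12&16&20
\end{array}
\qquad\qquad -K_X=2A+F'=A+B+L.
\]

We first show that $a(u)\ge7$ for all $u$. By Lemma~\ref{lem:six} it suffices to exclude $a(u)=6$. Apply Lemma~\ref{lem:K3} to a general section. The moving part $C$ of the pencil defined by the character $u$ on $S$ is nef, and $H\cdot C=6$. The classes $F$ and $F'$ are primitive and isotropic of degree $8$, so they are not proportional to $C$. By the Hodge index theorem, $F\cdot C\ge1$ and $F'\cdot C\ge1$. Since $H=2F+3F'+2E$, the number $F'\cdot C$ is even. The class $E$ has square $-2$ and positive degree, so it is effective. Therefore $H\cdot C\ge8$, a contradiction.

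It follows that lattice segments have length at most one in $\Pi_F,\Pi_{F'},\Pi_L$, and at most two in $\Pi_A,\Pi_B$. Since $F,F',E$ is a basis of $\Pic X$, we may translate the sets compatibly so that
\[
\Gamma_E=\{0\},\quad\Gamma_F=\{0,p\},\quad\Gamma_{F'}=\{0,q\},\quad\Gamma_L=\{0,q,r\}.
\]
Here $p$ and $q$ are primitive and $r$ is not parallel to $q$. Moreover $\Gamma_B,\Gamma_L\subset\Gamma_A$, and $\Gamma_B$ is not collinear. Put $I=[0,q]$ and $Z=2\Pi_A+I\subset\Delta$.

\emph{Case 1: $\dim\Pi_A=2$.} Then $\Pi_A^2\ge4$ and $Z^2\ge20$, so~\eqref{eq:delta} applies. From $\delta(\Pi_A)\le20$ we get $\Pi_A^2=4$ and $\Pi_A\cdot I\le2$. As $\Pi_A$ has six lattice points, it has no interior ones. So it is twice a unimodular triangle, or the rectangle $[0,2]\times[0,1]$.

For the triangle, $\Pi_B\cdot\Pi_A\ge4$. So $\Pi_B\cdot G\ge9$, contrary to $\delta(\Pi_B)\le16$. For the rectangle, $q$ is vertical or horizontal. If it is vertical, then $Z$ is a $4\times3$ rectangle. By volume $\Delta$ is a pyramid over $Z$, and its projection along the long side has area $6$, which is excluded. If $q$ is horizontal, then $G$ has width at least $5$. It also contains $\Pi_A+\Pi_B+\Pi_L$, so it has height at least $3$. Then $\Pi_A\cdot G\ge11$, contrary to $\delta(\Pi_A)\le20$. So Case 1 does not occur.

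\emph{Case 2: $\dim\Pi_A=3$, and the projection of $\Pi_A$ along $q$ has area at least $2$.} Six lattice points force $\vol\Pi_A\ge3$. Hence $\vol Z\ge8\cdot3+12\cdot2=48$ and $\Delta=Z$. A facet of $Z$ contains either twice a facet of $\Pi_A$, or the parallelogram spanned by $q$ and twice an edge of $\Pi_A$. So its area is at least $4$.

\emph{Case 3: $\dim\Pi_A=3$, and this projection is a unimodular triangle.} The triangle contains the image of $\{0,p\}+\{0,r\}$, so $p=\pm q$. We may assume $p=q$. Then
\[
\Gamma_A=\{0,q,2q,r,r+q,c\},\qquad\Gamma_B=\{0,q,2q,b\},\quad b\in\{c,r,r+q\},
\]
where $r,c,q$ is a basis of $M$. In this basis $Z=\{x,y,z\ge0,\ x+y\le2,\ x+2y+z\le5\}$. It has $24$ of the $27$ lattice points of $\Delta$. The set $\Gamma_B+\Gamma_L+\Gamma_A$ supplies the other three, namely $b+r+\{r,r+q,c\}$. For $b=c$ we get (a), and for $b=r$ we get (b). The case $b=r+q$ differs from (b) by the reflection $z\mapsto5-x-2y-z$.
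\end{proof}

\subsection{The family $\XX{8}{1}$}

\begin{proposition}\label{prop:81}
If $X=\XX{8}{1}$, then $T$ is the product of $\PP^1$ and the cubic surface $xyz=w^3$.
\end{proposition}
\begin{proof}
The pencil of cubic surfaces has degree $3$, so $a(u)\le3$ for some $u$. The projection of $\Delta$ along $u$ has an interior lattice point. It is therefore the triangle with vertices $(1,0),(0,1),(-1,-1)$, whose barycentre is the origin. By concavity,
\begin{equation}\label{eq:cubic}
\vol\Delta\le9\lambda(0)\le18.
\end{equation}
Equality holds, so $\lambda$ is affine and $\lambda(0)=2$. Hence $\Delta$ has one top facet and one bottom facet. They pass through $\pm u$ and have area $3$. The three vertical edges have integer lengths $l_i\ge0$ with sum $6$, and the side facets have areas $6-l_i$.

If some $l_i=1$, then (O1) applies to that edge. If all $l_i$ are divisible by $3$, then so are the degrees of all divisors on $T$. This contradicts Lemma~\ref{lem:gamma}, since the product of $\PP^1$ with a line on $S_3$ has degree $4$. If the lengths are $4,2,0$, we may write the bottom and top inequalities as $-1\le z\le1+2x$. The vertex over $(-1,-1)$ is then dual to the quadrilateral with successive vertices
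\[
(0,0,1),\quad(-1,2,0),\quad(2,0,-1),\quad(2,-1,0),
\]
and (O2) applies. Only the lengths $2,2,2$ remain.
\end{proof}

\section{Projection directed graphs}\label{sec:graph}

Consider the graph whose vertices are the $98$ families. It has an arrow $X\to X'$ when some Gorenstein toric degeneration of $X$ has an F-projection onto a degeneration of $X'$. Arrows decrease the degree, so every family is reached from one with no incoming arrow.

\begin{proposition}\label{prop:noarrow}
No arrow ends in $\cR$.
\end{proposition}
\begin{proof}
Let $T\dashrightarrow T'$ be an F-projection between degenerations of $X$ and $X'\in\cR$. By~\eqref{eq:degrees}, $X'\ne\PP^3$.

In types (dp) and (p), a general anticanonical section of $T'$ is the birational image of an anticanonical section of $T$ with du Val singularities. Let $S$ be their common minimal resolution, with polarizations $H$ and $H'$. Let $e$ be the fundamental cycle over the centre. Then $e^2=-2$ and $H\cdot e=0$. We have $H'=H-e$ in type (dp), and $H'=H-2e$ in type (p). Lemma~\ref{lem:K3} applies to both $H$ and $H'$.

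\emph{The case $X'=\XX{2}{36}$.} By~\eqref{eq:degrees}, $X=\PP^3$ and the type is (dp). So $H$ is divisible by $4$. Also $H'=5L+2E$, where $L$ comes from a line in $\PP^2$ and $E$ from the negative section. On $S$ we have $E^2=-2$ and $H'\cdot E=1$. Put $n=E\cdot e$. From $H'\cdot e=2$ we get $n\equiv1\pmod5$, and from $H\cdot E=1+n$ we get $n\equiv3\pmod4$. Hence $|n|\ge9$. But the Cauchy--Schwarz inequality in the negative definite space $H^\perp$ gives
\[
n^2\le2\Bigl(2+\frac{(1+n)^2}{64}\Bigr),
\]
which fails for $|n|\ge9$.

\emph{The case $X'=Q$.} By Lemma~\ref{lem:K3}, every curve on a general anticanonical section of $T'$ has degree divisible by $3$. So the areas of all facets of $\Delta'$ are divisible by $3$. Lemma~\ref{lem:back} excludes types (p) and (dp). Type (l) would require a family of degree $58$.

\emph{The case $X'=\XX{2}{33}$.} Type (l) is again excluded by~\eqref{eq:degrees}. By Proposition~\ref{prop:233} there is no facet of area $4$, which excludes type (p). So the type is (dp), $X=\XX{2}{35}$, and $\Delta'$ is one of the two displayed polytopes of that proposition. By Lemma~\ref{lem:gamma}, $K_T$ is divisible by $2$ in $\Cl T$. This means that some $m\in M$ is odd on all facet normals of $\Delta$. By Lemma~\ref{lem:back} these normals include, up to sign, the forms $y,\ d,\ y+d$ for the first polytope, and $x,\ d,\ x+2y+3d$ for the second. Each triple sums to zero modulo $2$, a contradiction.

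\emph{The case $X'=\XX{3}{29}$.} Type (p) would require degree $58$. So a deleted point has cost at most $3$ and satisfies the inequalities of all facets of area at least $4$. In case (a) of Proposition~\ref{prop:329} there is no such point. In case (b) such points are $(5,0,0)$, $(3,0,1)$, and their images under $x\leftrightarrow y$. In case (c) they are $(1,4,0)$ and $(1,2,1)$. All have cost $3$, so the type is (l). The two deleted points lie beyond the same facet, since otherwise they would add volume at least $6$. Up to symmetry, the tangent cone of $\Delta$ at $(0,0,2)$ is then the cone over
\[
\{d=1,\ x\ge0,\ 0\le y\le2,\ x+y\le3\}.
\]
So $T$ contains the anticanonical cone over $\FF_1$, contrary to (O2).

\emph{The case $X'=\XX{3}{28}$.} In type (p) we have $X=\XX{2}{35}$, so $H'=H-2e$ is divisible by $2$. This is impossible, as $X'$ has index one. For the other types we use Lemma~\ref{lem:back} and Proposition~\ref{prop:328}. Points of cost at most $3$ exist only in case (b). They are $(3,0,2)$ and $(2,1,1)$, both of cost $3$. Therefore
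\[
\Delta=\{x,y,z\ge0,\ x+2y+z\le5,\ x+y\le3,\ x+2y\le4\}.
\]
The edge from $(0,2,0)$ to $(0,2,1)$ has length one. Its dual edge joins $(1,0,0)$ to $(-1,-2,0)$ and lies in two triangles of area two. This contradicts (O1).

\emph{The case $X'=\XX{8}{1}$.} By Proposition~\ref{prop:81}, the facets of $\Delta'$ are three rectangles of area $4$ and two triangles of area $3$. So the type is not (p), and $\Delta$ satisfies the inequalities of the three rectangles. Then~\eqref{eq:cubic} applies to $\Delta$ and gives $\vol\Delta\le18=\vol\Delta'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:noshare}
A Gorenstein toric degeneration $T$ of a member of $\cR$ is not a degeneration of any other family.
\end{proposition}
\begin{proof}
Two families with a common degeneration $T$ have the same degree and, by Lemma~\ref{lem:K3}, the same index. By~\eqref{eq:degrees}, three cases remain.

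Suppose that the families are $\XX{2}{33}$ and $\XX{2}{34}=\PP^1\times\PP^2$. Their pencils of planes give primitive isotropic classes $F_1,F_2$ of degree $9$ on $S$, with $H\equiv F_1\equiv2F_2\pmod3$. So $F_1+F_2$ is divisible by $3$, and its square is divisible by $18$. By the Hodge index theorem this square lies between $0$ and $18^2/54=6$. Thus $F_1\cdot F_2=0$ and $F_1=F_2$. Then $F_1$ is divisible by $3$, a contradiction.

Suppose that the families are $\XX{3}{29}$ and $\XX{3}{30}$. The second is the blow-up of $\XX{2}{35}$ in a fibre. Its anticanonical class is $2F_1+F_2+F_3$, where the $F_i$ are the systems of planes in $\PP^3$, of planes through the point, and of planes through the line. Here $\deg F_1=15$ and $\Pi_{F_1}\supset\Pi_{F_2}\supset\Pi_{F_3}$. Put $Y=2\Pi_{F_1}+\Pi_{F_2}+\Pi_{F_3}\subset\Delta$. If $\dim\Pi_{F_1}=3$, then $\vol Y=50\vol\Pi_{F_1}$. So $T$ is the smooth threefold $\XX{3}{30}$, which is absurd. Otherwise $\dim\Pi_{F_1}=2$ by Lemma~\ref{lem:six}, and $Y$ lies in a facet of area at least $20$. By Proposition~\ref{prop:329} this is the facet $G=3\Lambda+U_\kappa$ of case (b) or (c). Then $\Pi_{F_1}\cdot G\ge8$, and~\eqref{eq:delta} gives $15\ge16$.

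Finally, let $T$ be the product in Proposition~\ref{prop:81}. It has hypersurface singularities, and $\mathcal T^1$ is the pull-back of a sheaf of finite length on the cubic surface. So $H^1(\mathcal T^1)=0=H^2(\Theta_T)$. Thus $T$ is unobstructed and smooths to only one family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\cite[Theorems~1.3 and~8.1]{KKPS}, each of the $98$ families receives an F-projection, except possibly the members of $\cR$ and
\[
\XX{3}{27},\ \XX{4}{11},\ \XX{5}{3},\ \XX{2}{28},\ \XX{3}{9},\ \XX{3}{22},\ \XX{6}{1},\ \XX{7}{1}.
\]
The degenerations used there are given by Minkowski polynomials and their mutations~\cite[\S\S4, 7]{KKPS}, so they come from models in our sense. Proposition~\ref{prop:new} supplies projections between models for the eight listed families. By (M1), a model at which one projection ends can be mutated to a model at which the next one starts. Descending induction on the degree proves (i). Part (ii) is Propositions~\ref{prop:noarrow} and~\ref{prop:noshare}.
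\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conics}]
By~\cite[Theorem~8.3(ii)]{KKPS}, every family except possibly $\PP^3$, $Q$, $\XX{2}{33}$, $\XX{2}{36}$, and $\XX{3}{27}$ receives a projection when conics are admitted. Row 1 of Table~\ref{tab:models} gives a projection for $\XX{3}{27}$, and the same induction applies. A projection from a conic onto a degeneration of one of the other four would start from a family of degree $70$, $68$, or $60$. There is no such family. Propositions~\ref{prop:noarrow} and~\ref{prop:noshare} complete the proof.
\end{proof}

\end{document}
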